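\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathrm N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Pb}{\overline\Phi}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dto}{\xrightarrow{\mathrm d}}
\newcommand{\pto}{\xrightarrow{\mathbb P}}

\title{Necessary and sufficient conditions for self-normalized Cram\'er-type moderate deviations for independent triangular arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For independent random variables $X_1,\dots,X_n$, write $T=\sum_iX_i/(\sum_iX_i^2)^{1/2}$. Let $R(a)$ be the largest logarithmic relative error of the normal approximation to the two tails of $T$ on $[a,3a]$. For every large $a$, we determine $\min\{R(a),a^2\}$ up to absolute constants and an additive term $1/a$. No moment, centering, symmetry or negligibility assumption is made. The lower bound always comes from a tail that lies below the normal tail. We deduce necessary and sufficient conditions for the self-normalized Cram\'er-type theorem and for the self-normalized moderate deviation principle. We also show that $\N(0,1)$ is the only limit law of self-normalized sums with both tails at least as heavy as the standard normal tails. The case of fixed $a$ contains Shao's conjecture, recently proved by \citet{Li}.
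\end{abstract}

\section{Introduction}

Consider independent real random variables $X_1,\dots,X_n$, and write
\[
 S=\sum_{i=1}^nX_i,\qquad V^2=\sum_{i=1}^nX_i^2,\qquad T=S/V,
\]
with $T=0$ on $\{V=0\}$. We ask when, and how accurately, $\P(T\ge x)$ and $\P(T\le-x)$ are approximated by the standard normal tail $\Pb(x)$.

For bounded $x$ this is the central limit problem. It was solved by \citet{GGM} for i.i.d.\ variables and by \citet{Egorov} for independent symmetric variables. \citet{Shao18} treated general independent variables under the condition $\max_i|X_i|/V\pto0$, and conjectured that this condition is necessary. \citet{Li} proved the conjecture. They pass to a limit of the rescaled pair $(S,V^2)$ and use the exact normality of the limiting ratio. Their result is therefore qualitative, and it does not address levels $x$ that grow with $n$.

The main advantage of self-normalization appears at such levels. For centered i.i.d.\ variables in the domain of attraction of the normal law, \citet{Shao97} proved the moderate deviation principle $\log\P(T\ge x)\sim-x^2/2$ when $x\to\infty$ and $x=o(\sqrt n)$. Under a third moment, \citet{Shao99} proved the Cram\'er-type relation $\P(T\ge x)\sim\Pb(x)$ for $x=o(n^{1/6})$. For independent centered variables with $B^2=\sum_i\E X_i^2<\infty$, \citet{JSW} obtained
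\begin{equation}\label{JSW}
 \Bigl|\log\frac{\P(\pm T\ge x)}{\Pb(x)}\Bigr|
 \le C\sum_i\E(\xi_i^2\wedge|\xi_i|^3),\qquad \xi_i=(1+x)X_i/B,
\end{equation}
provided that $x^2\max_i\E X_i^2\le B^2$ and the sum is at most $c(1+x)^2$. \citet{Wang} and \citet{GSS} extracted the skewness term. All these results give sufficient conditions.

The converse results known to us concern restricted settings. \citet{CG03} studied zones of normal convergence under symmetry, and \citet{CG04} established the sharpness of bounds such as \eqref{JSW}. \citet{HW} found the exact rate in the central limit theorem, up to order $n^{-1/2}$, for i.i.d.\ variables assumed to be attracted to the normal law.

We prove a converse at every large level, for arbitrary independent variables. Put
\[
 R(a)=\sup_{a\le x\le3a}\max_\pm\Bigl|\log\frac{\P(\pm T\ge x)}{\Pb(x)}\Bigr|.
\]
For the explicit functional $\delta(a)$ of the marginal laws defined in \eqref{delta}, we show that
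\begin{equation}\label{headline}
 c\,\delta(a)\le R(a)\wedge a^2\le C\{\delta(a)+a^{-1}\}\qquad(a\ge a_0).
\end{equation}
Here $a_0,c,C$ are absolute constants. The lower bound holds in a stronger, one-sided form: somewhere in $[a,3a]$, one of the two tails is at most $e^{-c\delta(a)}$ times the normal tail. A single quantity thus governs all three limit theorems. The central limit theorem holds if and only if $\delta(1)\to0$. The Cram\'er-type theorem holds up to order $a_n$ if and only if $\delta(a_n)\to0$. The moderate deviation principle holds at scale $a_n$ if and only if $\delta(a_n)=o(a_n^2)$.

The difficulty is that lower bounds on the tails give no scale for $V$, and the two tails may come from very different values of $V$. We associate a scale with each tail and keep the one with the smaller value of $V$. This scale determines a particular level for the opposite tail. Three pointwise exponential inequalities then bound that tail at that level, whatever the value of $V$. The bound is below the normal tail unless the truncated fourth moments are small. Once they are small, the conjugate method identifies the tails with exponential transforms. We finish with a quantitative form of the inequality of \citet[Lemma~5.1]{Li} for the product of two such transforms. No result of that paper is assumed.

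\textbf{Notation.} The letters $c,C$ denote positive absolute constants whose values may vary, and the constants in $O(\cdot)$ are absolute. The absolute constant $a_0$ is increased finitely many times. Throughout, $Z\sim\N(0,1)$.

\section{Main results}

We assume only that the $X_i$ are independent and almost surely finite. For $r>0$ and $k=1,2,3$, put $\xi_i=rX_i$ and
\[
 \mu_{ik}=\E\bigl[\xi_i^k\ind_{\{|\xi_i|\le1\}}\bigr],\qquad
 A_k(r)=\sum_i\mu_{ik},\qquad
 d_i=-\log\E e^{-(\xi_i^2\wedge\xi_i^4)},\qquad
 D(r)=\sum_i\E(\xi_i^4\wedge1).
\]
Define
\begin{equation}\label{delta}
 \begin{gathered}
 \Delta(r)=|A_1(r)|+|A_3(r)|+\sum_i(\mu_{i1}^2+d_i),\\
 \delta(r,a)=\Delta(r)+|A_2(r)-a^2|,\qquad \delta(a)=\inf_{r>0}\delta(r,a).
 \end{gathered}
\end{equation}
The terms of $\Delta$ measure drift, skewness, individual means and large summands. For i.i.d.\ variables it is a variant of the rate in \citet[(2.4)]{HW}, with a truncation point that depends on the level. The quantities in \eqref{delta} are unchanged when all the $X_i$ change sign.

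Since $(u^4\wedge1)/2\le1-e^{-(u^2\wedge u^4)}\le u^4\wedge1$, we have
\begin{equation}\label{dD}
 \E(\xi_i^4\wedge1)\le2d_i,\qquad\text{and}\qquad
 d_i\le2\E(\xi_i^4\wedge1)\quad\text{if }\E(\xi_i^4\wedge1)\le\tfrac12.
\end{equation}
The bound $D\ge A_2^2/n$ and the limit $r\downarrow0$ give
\begin{equation}\label{range}
 \min\{a^2/2,\ a^4/(8n)\}\le\delta(a)\le a^2.
\end{equation}

\begin{theorem}\label{main}
There are absolute constants $a_0,c,C$ such that the following statements hold for all $n$, all independent $X_1,\dots,X_n$, and all $a\ge a_0$.
\begin{enumerate}
\item[(i)] There is $x\in[a,3a]$ with
\[
 \min\{\P(T\ge x),\ \P(T\le-x)\}\le\Pb(x)\,e^{-c\delta(a)}.
\]
\item[(ii)] If $\delta(a)\le ca^2$, then $R(a)\le C\{\delta(a)+a^{-1}\}$.
\end{enumerate}
\end{theorem}

Together with \eqref{range}, this proves \eqref{headline}. For centered variables with finite variances, the choice $r=a/B$ bounds $\delta(a)$ by a constant multiple of the sum in \eqref{JSW} at $x=a$.

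Now take a rowwise independent array $\{X_{n,i}\}$ with arbitrary finite row lengths. A subscript $n$ refers to row $n$.

\begin{theorem}\label{cramer}
For any sequence $a_n\ge a_0$, the following are equivalent.
\begin{enumerate}
\item[(a)] For both signs, $\P(\pm T_n\ge x)/\Pb(x)\to1$ uniformly on $[0,3a_n]$.
\item[(b)] For both signs, $\liminf_n\inf_{a_n\le x\le3a_n}\P(\pm T_n\ge x)/\Pb(x)\ge1$.
\item[(c)] $\delta_n(a_n)\to0$. Equivalently, there are $r_n>0$ such that, in row $n$ with $r=r_n$,
\[
 D\to0,\qquad A_1\to0,\qquad A_2-a_n^2\to0,\qquad A_3\to0,\qquad\sum_i\mu_{i1}^2\to0.
\]
\end{enumerate}
They imply $r_n^2V_n^2-a_n^2\pto0$ and $a_n\max_i|X_{n,i}|/V_n\pto0$.
\end{theorem}

The choice $a_n=a_0$ recovers the necessity theorem of \citet{Li}. It also weakens the hypothesis from a normal limit to lower bounds on the two tails over one bounded interval.

\begin{theorem}\label{mdp}
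Let $a_n\to\infty$. Then $a_n^{-2}\log\P(\pm T_n\ge ta_n)\to-t^2/2$ for every $t>0$ and both signs if and only if $\delta_n(a_n)=o(a_n^2)$.
\end{theorem}

Because Theorem~\ref{main}(i) is one-sided, it also restricts all possible limit laws.

\begin{corollary}\label{extremal}
Suppose that $T_n\dto T_\infty$ and
\[
 \liminf_{x\to\infty}\frac{\min\{\P(T_\infty\ge x),\ \P(T_\infty\le-x)\}}{\Pb(x)}\ge1.
\]
Then $T_\infty\sim\N(0,1)$. In particular, $\N(\mu,\sigma^2)$ is the limit of the self-normalized sums of some independent array if and only if $\sigma^2\le1$.
\end{corollary}

\begin{remark}
Each tail must be considered separately. Given any random variable $U>-1$, let row $n$ consist of $-1/(1+U)$ and $n$ constants equal to $1/n$. Then $T_n\to U$. The choice $U=Z\vee0$ gives a normal upper tail, and $U=|Z|$ gives $|T_n|\to|Z|$. In both cases one summand dominates $V_n$.
\end{remark}

\begin{remark}
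Part (i) is false with $[a,5a/4]$ in place of $[a,3a]$. Let row $n$ consist of $n$ constants equal to $-n^{-2}$ and Bernoulli variables whose sum tends to a Poisson variable $N$ of mean $0.49a^2$. In the limit, $T_n$ becomes $\sqrt N$ on $\{N\ge1\}$ and $-\infty$ on $\{N=0\}$. For $a\le x\le5a/4$ and $u=x^2/(0.49a^2)$, Stirling's formula gives $-\log\P(N>x^2)\sim x^2(\log u-1+1/u)<0.48x^2$ as $a\to\infty$. For large $a$ and then large $n$, both tails therefore exceed $e^{-0.495x^2}$ on the whole interval.
\end{remark}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{main}}

For $s\in\mathbb R$, $t>0$ and $r\ne0$, define
\[
 \Psi(s,t)=\sum_i\E\bigl(e^{sX_i-tX_i^2/2}-1\bigr),\qquad
 W_r=rS-r^2V^2/2,\qquad L(r)=\E e^{W_r}.
\]
By independence, $\log\E e^{sS-tV^2/2}\le\Psi(s,t)$. For $r>0$, Taylor's formula gives
\begin{equation}\label{taylor}
 \Psi(sr,tr^2)=sA_1+\frac{s^2-t}2A_2+\frac{s^3-3st}6A_3+O(D).
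\end{equation}
We use \eqref{taylor} only for finitely many numerical pairs $(s,t)$. We also write
\[
 \beta_i=\mu_{i1}^2+d_i,\qquad
 \delta^*(r,x)=|A_1|+|A_2-x^2|+|A_3|+D.
\]
By \eqref{dD}, $\delta^*(r,x)\le2\delta(r,x)$ and $\E(\xi_i^2\wedge1)\le(2\beta_i)^{1/2}$.

The first lemma compares different scales.

\begin{lemma}\label{scale}
Let $M\ge1$ and $0<\rho\le M$. Then
\[
 |A_k(\rho r)-\rho^kA_k(r)|\le M^4D(r),\qquad
 \delta(\rho r,\rho x)\le C_M\delta(r,x),\qquad
 \delta^*(\rho r,\rho x)\le C_M\delta^*(r,x),
\]
where $C_M$ depends only on $M$. In particular, $\delta(\rho x)\le C_M\delta(x)$.
\end{lemma}

\begin{proof}
If exactly one of $|u|\le1$ and $|\rho u|\le1$ holds, then $|\rho u|^k\le M^4(u^4\wedge1)$. Hence
\[
 |\mu_{ik}(\rho r)-\rho^k\mu_{ik}(r)|\le M^4\E(\xi_i^4\wedge1).
\]
Also $D(\rho r)\le M^4D(r)$, and Jensen's inequality gives $d_i(\rho r)\le M^4d_i(r)$. The assertions follow from these bounds and \eqref{dD}.
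\end{proof}

The next lemma recovers $\Delta(r)$ from four values of $L$. Its first half quantifies the inequality $L(r)L(-r)\le1$ used by \citet{Li}.

\begin{lemma}\label{four}
For every $r>0$, $\Delta(r)\le C\max\{-\log L(\rho r):\rho=\pm1,\pm2\}$.
\end{lemma}

\begin{proof}
Denote the maximum by $\varepsilon$. Put $g_i=\E[e^{-\xi_i^2/2}\cosh\xi_i]$ and $h_i=\E[e^{-\xi_i^2/2}\sinh\xi_i]$. For some $c\in(0,1)$ we have $u^2/2-\log\cosh u\ge c(u^2\wedge u^4)$. Jensen's inequality then gives $|h_i|<g_i\le e^{-cd_i}$, so
\[
 -2\varepsilon\le\log\{L(r)L(-r)\}=\sum_i\log(g_i^2-h_i^2)\le-\sum_i(2cd_i+h_i^2).
\]
Since $|h_i-\mu_{i1}|\le C\E(\xi_i^2\wedge1)\le C\sqrt{d_i}$, it follows that $\sum_i\beta_i\le C\varepsilon$. Now \eqref{taylor} gives $\rho A_1-\rho^3A_3/3\ge-C\varepsilon$ for $\rho=\pm1,\pm2$. Therefore $|A_1|+|A_3|\le C\varepsilon$.
\end{proof}

Given $r,x>0$, put $y=x^2/2$ and $p=rV/x$. On $\{V>0\}$,
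\begin{equation}\label{linear}
 T\ge x\iff rS\ge2py\iff W_r\ge y-y(p-1)^2.
\end{equation}
This linearization is the basis of the method of \citet{Shao99} and \citet{JSW}. To use it, we show that $p$ is close to one on the tail event. Large summands are handled by the Cauchy--Schwarz inequality, as in \citet{GK}.

\begin{lemma}\label{denom}
For $x\ge a_0$ and $0\le\varepsilon\le1$,
\begin{equation}\label{denom1}
 \P(T\ge x,\ |p-1|\ge\varepsilon)\le4\exp\{-y-\varepsilon y/2+C\delta^*(r,x)\}.
\end{equation}
If $\delta(r,x)\le x^{-1/2}$ and $\varepsilon\ge x^{-2}$, this probability is also at most $C\delta(r,x)e^{-y-\varepsilon y/2}$.
\end{lemma}

\begin{proof}
Put $\bar\xi_i=\xi_i\ind_{\{|\xi_i|\le1\}}$ and $N=\sum_i\ind_{\{|\xi_i|>1\}}$. Consider the four sums
\[
 \Theta_1=rS-\tfrac32r^2V^2,\qquad\Theta_2=rS-\tfrac14r^2V^2,\qquad
 \Theta_3=\sum_i\bar\xi_i,\qquad\Theta_4=16N.
\]
By Taylor's formula, $\log\E e^{\Theta_j}-C\delta^*(r,x)$ is at most $-2y$, $y/2$, $y$ and $0$, respectively.

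Suppose that $T\ge x$. If $p\le1-\varepsilon$, then $\Theta_1\ge(2p-3p^2)y\ge(\varepsilon-1)y$. If $1+\varepsilon\le p\le2$, then $\Theta_2\ge(2p-p^2/2)y\ge(3+\varepsilon)y/2$. If $p\ge2$, use $xrV\le rS\le\Theta_3+\sqrt N\,rV$. Either $\Theta_4\ge2y$, or $\sqrt N\le x/4$ and $\Theta_3\ge3xrV/4\ge3y$. Four exponential Markov inequalities give \eqref{denom1}.

For the second assertion, put $\Xi=N+(\sum_i\bar\xi_i^2-x^2)^2$. Then $\Xi\ge1$ on $\{|p-1|\ge x^{-2}\}$. We may therefore multiply the $j$th Markov bound by the mean of $\Xi$ under the product law with density proportional to $e^{\Theta_j}$. The $i$th factor of $e^{\Theta_j}$ equals $1+s\bar\xi_i+O(\xi_i^2\wedge1)$, where $s\in\{0,1\}$ depends only on $j$. Its expectation is $1+O(\sqrt{\beta_i})\ge1/2$. Under the tilted law, $\bar\xi_i^2$ thus has mean $\mu_{i2}+s\mu_{i3}+O(\beta_i)$ and variance $O(\beta_i)$, and $\{|\xi_i|>1\}$ has probability $O(\beta_i)$. The tilted mean of $\Xi$ is therefore $O(\delta(r,x))$.
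\end{proof}

Theorem~\ref{main} rests on two propositions, proved in Sections~\ref{sec:converse} and~\ref{sec:direct}. The first is the converse with a logarithmic loss.

\begin{proposition}\label{converse}
Let $a\ge a_0$ and $\log a\le K\le ca^2$. Suppose that
\begin{equation}\label{hyp}
 \P(\pm T\ge x)\ge e^{-x^2/2-K}\qquad\text{for both signs and all }x\in[a,3a].
\end{equation}
Then $\delta(a)\le CK$.
\end{proposition}

The second evaluates the tails once a suitable scale is known.

\begin{proposition}\label{direct}
Let $x\ge a_0$, $r>0$ and $\delta=\delta(r,x)$.
\begin{enumerate}
\item[(a)] If $\delta\le cx^2$, then $|\log L(r)|\le C\delta$ and $|\log\P(T\ge x)+x^2/2|\le C(\delta+\log x)$.
\item[(b)] If $\delta\le x^{1/4}$, then $\P(T\ge x)=L(r)\Pb(x)\{1+O((1+\delta)/x)\}$.
\item[(c)] If $\delta\le x^{-1/2}$, then $\P(T\ge z)\le L(r)\Pb(z)e^{C\delta/x}$ for some $z\in[x,x+1/x]$.
\end{enumerate}
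\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
We start with (ii). For $x\in[a,3a]$, Lemma~\ref{scale} provides $r$ with $\delta(r,x)\le C\delta(a)$. Use Proposition~\ref{direct}(a) if $\delta(r,x)>x^{1/4}$, and parts (a) and (b) otherwise. The lower tail follows by changing all signs.

For (i), put $K=c_1\delta(a)$. By \eqref{range}, we can fix $c_1$ so small that $K\le ca^2$ and $CK<\delta(a)$, where $c,C$ are the constants of Proposition~\ref{converse}. If $K\ge4\log a$, that proposition shows that \eqref{hyp} fails. For some $x\in[a,3a]$ and some sign, we then have
\[
 \P(\pm T\ge x)<e^{-x^2/2-K}\le\Pb(x)e^{-K/2}.
\]

It remains to treat $\delta(a)\le C\log a$. Choose $r$ with $\delta(r,5a/4)\le C\log a$, and put $\sigma=A_2(r)^{1/2}=5a/4+O(1)$. Since $\delta(r,\sigma)=\Delta(r)$, Lemma~\ref{scale} gives
\[
 \delta(a)\le C\Delta(r),\qquad
 \delta(\rho r,\rho\sigma)\le C\Delta(r)\le C\log a\quad(\rho=1,2).
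\]
By Lemma~\ref{four}, after changing all signs if necessary, $\log L(\rho r)\le-c\Delta(r)$ for some $\rho\in\{1,2\}$. Apply Proposition~\ref{direct} to the pair $(\rho r,\rho\sigma)$. Use part (c) when its hypothesis holds. Otherwise use part (b), where now $(1+\delta)/x\le2\delta/\sqrt x$. In either case there is $z\in[\rho\sigma,\rho\sigma+1]\subset[a,3a]$ with
\[
 \P(T\ge z)\le\Pb(z)\exp\{-(c-Ca^{-1/2})\Delta(r)\}.
\]
This proves (i) when $a_0$ is large.
\end{proof}

\subsection{Proofs of Theorems~\ref{cramer} and~\ref{mdp}}

We first note that
\begin{equation}\label{clt}
 \delta_n(1)\to0\quad\Longrightarrow\quad T_n\dto\N(0,1).
\end{equation}
Indeed, choose $r_n$ with $\delta_n(r_n,1)\to0$. With probability tending to one, no $|r_nX_{n,i}|$ exceeds one. The truncated sum has mean tending to zero and variance tending to one, and the sum of the fourth moments tends to zero. Lyapunov's theorem gives $r_nS_n\dto\N(0,1)$, and Chebyshev's inequality gives $r_nV_n\pto1$.

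\begin{proof}[Proof of Theorem~\ref{cramer}]
The two forms of (c) are equivalent by \eqref{dD}. Clearly (a) implies (b), and (b) implies (c) by Theorem~\ref{main}(i).

Assume (c), and let $x_n\in[0,3a_n]$. Lemma~\ref{scale} gives $\delta_n(1)\to0$. Along a subsequence on which $x_n$ is bounded, the two ratios in (a) at $x_n$ tend to one by \eqref{clt}. Along a subsequence on which $x_n\to\infty$, we have $\delta_n(x_n)\le C\delta_n(a_n)\to0$, and Theorem~\ref{main}(ii) applies with $a=x_n$. This proves (a). Finally, $D\to0$ gives $\max_i|r_nX_{n,i}|\pto0$, and Chebyshev's inequality gives $r_n^2V_n^2-a_n^2\pto0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mdp}]
By monotonicity, the stated convergence is uniform for $t\in[1,3]$. Necessity therefore follows from Theorem~\ref{main}(i). Conversely, Lemma~\ref{scale} gives $\delta_n(ta_n)=o(a_n^2)$ for each $t>0$, and Theorem~\ref{main}(ii) applies.
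\end{proof}

\subsection{Proof of Corollary~\ref{extremal}}

\begin{proof}
Fix $\varepsilon>0$. Since $\Pb$ is continuous, there is $a\ge a_0$ with $\P(\pm T_\infty>x)\ge e^{-\varepsilon}\Pb(x)$ for all $x\ge a$. Apply the Portmanteau theorem on a fine finite grid and use monotonicity. For large $n$, this gives $\P(\pm T_n\ge x)\ge e^{-2\varepsilon}\Pb(x)$ throughout $[a,3a]$. By Theorem~\ref{main}(i) and Lemma~\ref{scale} with $M=1$,
\[
 \delta_n(1)\le C\delta_n(a)\le C\varepsilon.
\]
The constant does not depend on $a$. Hence $\delta_n(1)\to0$, and \eqref{clt} gives $T_\infty\sim\N(0,1)$.

This excludes $\N(\mu,\sigma^2)$ for $\sigma^2>1$. For $\sigma^2\le1$, let row $n$ consist of $n$ independent $\N(\mu/n,\sigma^2/n)$ variables and the two constants $\pm\{(1-\sigma^2)/2\}^{1/2}$.
\end{proof}

\section{Proof of Proposition~\ref{converse}}\label{sec:converse}

We first attach a scale to a tail event. As in \citet{Shao97}, we discretize $V$. Here $V$ may range over infinitely many scales, so the union bound needs weights.

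\begin{lemma}\label{local}
Let $x\ge a_0$, $y=x^2/2$ and $0\le K\le y/2$. If $\P(T\ge x)\ge e^{-y-K}$, there is $q>0$ such that
\[
 \Psi(sq,tq^2)\ge(2s-t-1)y-K-C\log x
\]
for all $s\ge0$ and $0<t\le2$ with $s^2\le2t$.
\end{lemma}

\begin{proof}
For $b>0$, put $N_b=\sum_i\min(X_i^2/b^2,1)$, and let $N_0$ count the nonzero $X_i$. If $\E N_0\le4y$, take $b=0$. Otherwise choose $b>0$ with $\E N_b=4y$, by continuity. The summands lie in $[0,1]$, so
\[
 \P(N_b>9y)\le e^{4(e-1)y-9y}\le e^{-2y},
\]
and, when $b>0$, $\P(N_b<1)\le e^{1-4(1-1/e)y}\le e^{-2y}$. Put $M=\max\{b,|X_1|,\dots,|X_n|\}$. Since $b^2N_b\le V^2\le M^2N_b$, we have
\begin{equation}\label{MV}
 M\le V\le3xM
\end{equation}
outside an event of probability at most $2e^{-2y}$.

For $k\in\mathbb Z$, define $v_k=(1+1/y)^k$, $J_k=[v_k/(3x),v_{k+1}]$ and
\[
 B_k=\{T\ge x,\ v_k\le V<v_{k+1}\},\qquad
 U_k=\ind_{\{b\in J_k\}}+\sum_i\ind_{\{|X_i|\in J_k,\ |X_i|>b\}}.
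\]
Each number lies in at most $Cy\log x$ of the intervals $J_k$, and $\sum_i\P(|X_i|>b)\le4y$. Hence $\sum_k\E U_k\le x^5$. On $B_k$, \eqref{MV} implies $M\in J_k$ and so $U_k\ge1$. Consequently,
\[
 \sum_k\E[U_k\ind_{B_k}]\ge e^{-y-K}-2e^{-2y}\ge\tfrac12e^{-y-K}.
\]
There is therefore an index $k$ with
\begin{equation}\label{onebin}
 \E[U_k\ind_{B_k}]\ge\tfrac12x^{-5}e^{-y-K}\,\E U_k>0.
\end{equation}

Set $q=x/v_k$ and $\Theta=sqS-tq^2V^2/2$. On $B_k$ we have $\Theta\ge(2s-t)y-6$. Each factor $e^{sqX_i-tq^2X_i^2/2}$ is at most $e$, and each term of $\Psi$ is at least $-1$. Treating the indicators in $U_k$ one at a time and using independence, we obtain
\[
 e^{(2s-t)y-6}\,\E[U_k\ind_{B_k}]\le\E[U_ke^\Theta]\le e^{2+\Psi(sq,tq^2)}\,\E U_k.
\]
Comparison with \eqref{onebin} proves the lemma.
\end{proof}

The next lemma links the two tails. Define
\[
 F_{s,t}(u)=e^{su-tu^2/2}-1+s\bigl(e^{-u-u^2/2}-1\bigr),\qquad\psi=-F_{1,2}.
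\]
The linear terms cancel in $F_{s,t}$, so an unknown drift plays no role in the comparison.

\begin{lemma}\label{pointwise}
There is $\gamma\in(0,1/10)$ such that, for all $u\in\mathbb R$ and $0<s\le1$,
\begin{gather}
 \gamma(u^2\wedge1)\le\psi(u)\le2\bigl(1-e^{-3u^2/4}\bigr),\label{p1}\\
 F_{1,1/2}(u)\le\psi(u)/2-\gamma(u^4\wedge1),\label{p2}\\
 F_{s,s^2/2}(u)\le(1-\gamma)\psi(u).\label{p3}
\end{gather}
\end{lemma}

Supplementary Section~\ref{sec:supp} contains the elementary proof.

\begin{proof}[Proof of Proposition~\ref{converse}]
The constants below do not depend on the constant $c$ in the hypothesis $K\le ca^2$, which we take sufficiently small. Lemma~\ref{local} applies to both $T$ and $-T$ at every level in $[a,3a]$, with error at most $CK$.

\medskip\noindent\textbf{Step 1.} We choose the scale. Put $x_1=1.2a$ and $y_1=x_1^2/2$. Let $q_+$ and $q_-$ be given by Lemma~\ref{local} for $T$ and $-T$ at level $x_1$. After changing all signs if necessary, assume $q_+\le q_-$. Set
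\[
 r=q_-,\qquad\Lambda=\Psi(-r,r^2),\qquad Y=\sum_i\E\psi(rX_i),\qquad D=D(r).
\]
For $-T$, take $(s,t)=(1,1)$ and $(s,t)=(0,3/2)$ in Lemma~\ref{local}. Together with \eqref{p1}, these choices give
\begin{equation}\label{start}
 \Lambda\ge-CK,\qquad Y\le5y_1+CK.
\end{equation}

Now let $x\in[a,3a]$ be arbitrary and put $y=x^2/2$. Let $q$ be given by Lemma~\ref{local} for $T$ at level $x$, and put $\kappa=r/q$. For $s\ge0$, $s^2\le2t$ and $0<t\kappa^2\le2$,
\[
 \sum_i\E F_{s,t}(rX_i)=\Psi(sr,tr^2)+s\Lambda
 \ge(2s\kappa-t\kappa^2-1)y+s\Lambda-CK.
\]
According as $\kappa\le1$, $1\le\kappa\le2$ or $\kappa\ge2$, choose $(s,t)$ to be $(1,2)$, $(1,1/2)$ or $(2/\kappa,2/\kappa^2)$. The coefficient of $y$ is then at least $-1$, $1/2$ or $1$, respectively. The definition of $\psi$, \eqref{p2}, \eqref{p3} and \eqref{start} yield
\begin{align}
 \Lambda&\le y-Y+CK&&\text{if }\kappa\le1,\label{alt1}\\
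 \Lambda&\le(Y-y)/2-\gamma D+CK&&\text{if }1\le\kappa\le2,\label{alt2}\\
 y&\le(1-\gamma)Y+CK&&\text{if }\kappa\ge2.\label{alt3}
\end{align}

\medskip\noindent\textbf{Step 2.} We choose the level. At $x=x_1$ we may take $\kappa=q_-/q_+\ge1$. Either \eqref{alt2} or \eqref{alt3} then gives $Y\ge y_1-CK$. Next put
\[
 y=Y-\gamma^2D/2.
\]
By \eqref{p1}, $\gamma D\le Y$, so $(1-\gamma/2)Y\le y\le Y$. Since $2y_1=1.44a^2$, our bounds on $Y$ show that $x=\sqrt{2y}$ belongs to $[a,3a]$. At this level, \eqref{alt3} would give $\gamma Y/2\le CK$, which is impossible. Each of \eqref{alt1} and \eqref{alt2} gives $\Lambda+\gamma^2D/2\le CK$. By \eqref{start},
\begin{equation}\label{smallD}
 D\le CK,\qquad|\Lambda|\le CK.
\end{equation}

\medskip\noindent\textbf{Step 3.} We bound the remaining terms of $\delta(a)$. By \eqref{p1}, $\gamma A_2\le Y\le2(A_2+D)$, so $A_2(r)/a^2$ lies between two positive absolute constants. The Cauchy--Schwarz inequality gives $|A_3|\le(A_2D)^{1/2}\le Ca\sqrt K$. Since $\Lambda=-A_1+A_3/3+O(D)$ by \eqref{taylor}, we also have $|A_1|\le Ca\sqrt K$.

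Put $r_0=ra/A_2(r)^{1/2}$. Lemma~\ref{scale} and \eqref{smallD} give
\[
 |A_2(r_0)-a^2|\le CK,\qquad\delta^*(\rho r_0,\rho a)\le Ca\sqrt K\quad(\rho=1,2).
\]
Apply \eqref{denom1} to $\pm T$ at the pair $(\rho r_0,\rho a)$, with $y=\rho^2a^2/2$ and $\varepsilon=C_1\sqrt K/a$. For a large absolute constant $C_1$, its right side is at most $e^{-y-K}/2$. We have $\varepsilon\le1$ because $c$ is small. Then \eqref{hyp} and \eqref{linear} imply
\[
 \tfrac12e^{-y-K}\le\P(W_{\pm\rho r_0}\ge y-y\varepsilon^2)\le L(\pm\rho r_0)\,e^{-y+CK}.
\]
Lemma~\ref{four} now gives $\Delta(r_0)\le CK$. Hence $\delta(a)\le\delta(r_0,a)\le CK$.
\end{proof}

\section{Proof of Proposition~\ref{direct}}\label{sec:direct}

We use the conjugate method, as in \citet{JSW}. Assume $\delta\le cx^2$, and put
\[
 y=x^2/2,\qquad\eta_i=\xi_i-\xi_i^2/2\le\tfrac12,\qquad W=W_r=\sum_i\eta_i.
\]
For $\lambda\in[1/2,2]$, let $L_i(\lambda)=\E e^{\lambda\eta_i}$. Let $\P_\lambda$ be the product law with density proportional to $e^{\lambda W}$, with expectation $\E_\lambda$. All estimates are uniform in $\lambda$.

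\begin{proof}[Proof of Proposition~\ref{direct}]
\textbf{Step 1.} We describe $W$ under $\P_\lambda$. Since $\lambda\eta_i\ge-3-3(\xi_i^2\wedge\xi_i^4)$, Jensen's inequality gives $e^{-3-3d_i}\le L_i\le e$. Call $i$ regular if $d_i\le1$. Write $W=W'+W''$, where $W'$ is the sum over the regular indices.

There are at most $\delta$ irregular indices. For each of them, $|\log L_i|\le Cd_i$ and $\P_\lambda(\eta_i\le-v)\le e^{-v/2+6d_i}$ for $v\ge0$. Hence, for an absolute constant $C_2$,
\begin{equation}\label{irregular}
 \E_\lambda|W''|\le C_2\delta.
\end{equation}
Taylor's formula gives
\[
 L_i(\lambda)=1+\lambda\mu_{i1}+\frac{\lambda^2-\lambda}2\mu_{i2}+\frac{\lambda^3-3\lambda^2}6\mu_{i3}+O(d_i).
\]
Applied to $\eta_i^je^{\lambda\eta_i}$, it also shows that this expansion may be differentiated three times in $\lambda$. For regular $i$, the function $L_i-1$ and these derivatives are $O(\sqrt{\beta_i})$. Thus $\log L_i-(L_i-1)$ and its first three derivatives are $O(\beta_i)$. Omitting the irregular indices changes each $A_k$ by at most $\delta$. Summation therefore gives
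\begin{equation}\label{mgf}
 \log\E e^{\lambda W}=(\lambda^2-\lambda)y+O(\delta).
\end{equation}
It also shows that, under $\P_\lambda$, the sum $W'$ has mean $(2\lambda-1)y+O(\delta)$, variance $x^2+O(\delta)$ and third cumulant $O(\delta)$.

The Berry--Esseen theorem bounds the Kolmogorov distance between an independent sum of variance $s^2$ and the normal law with the same mean and variance. The bound is $Cs^{-3}$ times the sum of the third absolute central moments. For $W'$, that sum is at most $C\sum_i\E(|\xi_i|^3\wedge1)\le Cx\sqrt\delta$. The distance is thus at most
\begin{equation}\label{BE}
 C\sqrt\delta/x^2.
\end{equation}

\medskip\noindent\textbf{Step 2.} We prove (a). The bound on $\log L(r)$ is \eqref{mgf} at $\lambda=1$. The upper bound on the tail is \eqref{denom1} with $\varepsilon=0$.

For the lower bound, choose $\lambda\in[1/2,2]$ with $\E_\lambda W'=y+2C_2\delta$. By \eqref{irregular}, \eqref{BE} and independence, the event
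\[
 \{0\le W'-\E_\lambda W'\le1,\ |W''|\le2C_2\delta\}
\]
has $\P_\lambda$-probability at least $1/(Cx)$ when $c$ is small. On this event, $y\le W\le y+4C_2\delta+1$. Hence \eqref{linear} and \eqref{mgf} give
\[
 \P(T\ge x)\ge\P(W\ge y)\ge\frac{e^{(\lambda^2-2\lambda)y-C\delta}}{Cx}\ge\frac{e^{-y-C\delta}}{Cx}.
\]

\medskip\noindent\textbf{Step 3.} We prove (b). From now on take $\lambda=1$, $w=W-y$ and $\varepsilon=x^{-3/2}$. For $0\le\theta\le1$,
\[
 \P(W\ge y-\theta)=L(r)e^{-y+\theta}\,\E_1\bigl[e^{-(w+\theta)}\ind_{\{w+\theta\ge0\}}\bigr].
\]
The function $e^{-v}\ind_{\{v\ge0\}}$ has total variation two. By \eqref{BE}, replacing $W'$ by its normal approximation changes the last expectation by $O(\sqrt\delta/x^2)$. The approximating density of $W'-y$ at $v$ is $(x\sqrt{2\pi})^{-1}+O((\delta+|v|)/x^2)$. Using \eqref{irregular}, we obtain
\[
 \P(W\ge y-\theta)=L(r)\Pb(x)\{1+O(\theta+(1+\delta)/x)\}.
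\]
By \eqref{linear} and \eqref{denom1},
\[
 \P(W\ge y)\le\P(T\ge x)\le\P\bigl(W\ge y-1/(2x)\bigr)+4e^{-y-\sqrt x/4+C\delta}.
\]
Since $\delta\le x^{1/4}$ and $L(r)\ge e^{-C\delta}$, part (b) follows.

\medskip\noindent\textbf{Step 4.} We prove (c). Now $\delta\le x^{-1/2}$, so every index is regular. To obtain an error proportional to $\delta$, we average over the level. Fix a smooth nondecreasing function $H$ with $H=0$ on $(-\infty,0]$ and $H=1$ on $[1,\infty)$. Put
\[
 \tau=x(T-x),\qquad p=rV/x,\qquad\zeta=r^2V^2-x^2=2y(p^2-1).
\]
Then $w=\tau p-y(p-1)^2$ and $|\zeta|\ge2y|p-1|$. We claim that
\begin{equation}\label{smooth}
 H(\tau)\le H(w)-\frac{wH'(w)\zeta}{4y}+\frac{C\zeta^2}y\ind_{\{|w|\le2\}}+\ind_{\{T\ge x,\ |p-1|\ge\varepsilon\}}.
\end{equation}
If $|p-1|\ge\varepsilon$, then $|\zeta|\ge1$, so the two middle terms have a nonnegative sum. The claim follows from $H(\tau)\le\ind_{\{T\ge x\}}$. If $|p-1|<\varepsilon$ and $|w|>2$, then $H(\tau)=H(w)$ and $H'(w)=0$. In the remaining case,
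\[
 \tau-w=-\frac{w\zeta}{4y}+O\bigl(y(p-1)^2\bigr),\qquad(\tau-w)^2=O\bigl(y(p-1)^2\bigr),
\]
and Taylor's formula proves \eqref{smooth}.

Set $\phi(v)=e^{-v}H(v)$ and $\phi_1(v)=e^{-v}vH'(v)$. Taking expectations in \eqref{smooth} and using the second assertion of Lemma~\ref{denom}, we get
\begin{equation}\label{three}
 \E H(\tau)\le L(r)e^{-y}\Bigl\{\E_1\phi(w)+\frac Cy\bigl(|\E_1[\phi_1(w)\zeta]|+\E_1\zeta^2+\delta\bigr)\Bigr\}.
\end{equation}
As in Step 1, Taylor's formula gives
\[
 \E_1\xi_i^2=\mu_{i2}+\mu_{i3}+O(\beta_i),\qquad
 \Cov_1(\xi_i^2,\eta_i)=\mu_{i3}+O(\beta_i),\qquad
 \E_1(\xi_i^4+\eta_i^4)=O(\beta_i).
\]
In particular, $\E_1\zeta=O(\delta)$ and $\E_1\zeta^2=O(\delta)$. Expand $\phi_1(w)$ about $w-\eta_i$, which is independent of $\xi_i$. This yields
\[
 \Cov_1(\xi_i^2,\phi_1(w))=\mu_{i3}\E_1\phi_1'(w-\eta_i)+O(\beta_i)=\mu_{i3}\E_1\phi_1'(w)+O(\beta_i),
\]
where the last step uses $|\mu_{i3}|\,\E_1|\eta_i|\le C\beta_i^{3/4}\beta_i^{1/4}$. Summing over $i$ gives $\E_1[\phi_1(w)\zeta]=O(\delta)$.

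It remains to evaluate $\E_1\phi(w)$. For $|t|\le c\delta^{-1/4}$, the characteristic function of each $\eta_i-\E_1\eta_i$ under $\P_1$ is within $1/2$ of one. Expanding the logarithms and using the cumulants from Step 1 gives $\log\E_1e^{itw}=-yt^2+O(\delta(|t|+t^4))$. On this range, therefore,
\[
 |\E_1e^{itw}-e^{-yt^2}|\le C\delta(|t|+t^4)e^{-yt^2}.
\]
The right side has integral $O(\delta/x^2)$. Since $\phi$ is a Schwartz function, the integral of $|\widehat\phi|$ over $|t|>c\delta^{-1/4}$ is at most $C\delta^5\le C\delta/x^2$. Fourier inversion gives
\[
 \E_1\phi(w)=\E\phi(xZ)+O(\delta/x^2).
\]
Finally, $\E\phi(xZ)\ge c/x$ and $e^{-y}\E\phi(xZ)=\E H(x(Z-x))$. Thus \eqref{three} becomes
\[
 \int_0^1H'(v)\P(T\ge x+v/x)\,dv\le L(r)e^{C\delta/x}\int_0^1H'(v)\Pb(x+v/x)\,dv.
\]
Since $H'$ is a probability density on $[0,1]$, part (c) follows.
\end{proof}

\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
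\section*{Supplement}
\section{Proof of Lemma~\ref{pointwise}}\label{sec:supp}

\begin{proof}
We have
\[
 \psi(u)=2-e^{u-u^2}-e^{-u-u^2/2}=2\bigl(1-e^{-u^2/2}\cosh u\bigr)+e^{u-u^2/2}\bigl(1-e^{-u^2/2}\bigr).
\]
The first expression and the arithmetic--geometric mean inequality give the upper bound in \eqref{p1}. The second is positive for $u\ne0$, is asymptotic to $u^2/2$ at zero, and tends to $2$ at $\pm\infty$. This gives the lower bound.

For \eqref{p2}, we first prove
\begin{equation}\label{cosh}
 \bigl(1+2e^{3u^2/4}\bigr)\cosh u\le3e^{u^2}
\end{equation}
by comparing coefficients. Put $c_j=j!/(2j)!$. The coefficient of $u^{2k}/k!$ on the left is
\[
 c_k+2\sum_{j=0}^k\binom kj(3/4)^{k-j}c_j.
\]
We have $c_j\le4^{-j}$, except that $c_1=\frac14+\frac14$ and $c_2=\frac1{16}+\frac1{48}$. By the binomial theorem, the coefficient is at most $2+b_k$, where
\[
 b_k=c_k+(3/4)^k\,k(k+17)/27.
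\]
Here $b_0=b_1=1$, $b_2=7/8$, $b_3<0.95$ and $b_4<0.99$. Both terms of $b_k$ decrease for $k\ge4$. This proves \eqref{cosh}. It follows that
\[
 \psi(u)-2F_{1,1/2}(u)=6-e^u\bigl(e^{-u^2}+2e^{-u^2/4}\bigr)-3e^{-u-u^2/2}
 \ge3e^{-u}\Bigl(\frac1{\cosh u}-e^{-u^2/2}\Bigr).
\]
The right side is positive for $u\ne0$ and asymptotic to $u^4/4$ at zero. The left side tends to $6$ at $\pm\infty$. This proves \eqref{p2}.

For \eqref{p3}, fix $u$ and write
\[
 G(s)=F_{s,s^2/2}(u)=f(su)-s\alpha,\qquad f(v)=e^{v-v^2/4}-1,\qquad\alpha=1-e^{-u-u^2/2}.
\]
Then $G(0)=0$, and $G(1)\le\psi(u)/2$ by \eqref{p2}. If $u\le0$, convexity of $f$ on $(-\infty,0]$ gives $G(s)\le sG(1)\le\psi(u)/2$.

If $u>0$, then $0<\alpha\le u$. Also $f'\ge1$ on $[0,1]$, because $\log f'$ is concave there and nonnegative at both endpoints. Hence $G$ is nondecreasing on $[0,1/u]$. For $0<u\le1$, this again gives $G(s)\le\psi(u)/2$.

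For $1\le u\le2$, it suffices to consider $1/u\le s\le1$. Since $f$ increases on $[0,2]$,
\[
 G(s)\le G(1)+(1-1/u)\alpha\le\psi(u)/2+(1-1/u)\alpha.
\]
For $u>1$ we have $\psi(u)-\alpha=1-e^{u-u^2}>0$. The last bound is therefore strictly below $\psi(u)$ throughout $[1,2]$, and compactness gives a uniform gap.

For $u\ge2$, we have $G(s)\le e-1<1.72$ and $\psi(u)\ge2-e^{-2}-e^{-4}>1.84$. Decreasing $\gamma$ if necessary proves \eqref{p3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Chistyakov and G\"otze(2003)]{CG03}
Chistyakov, G.~P. and G\"otze, F. (2003). Moderate deviations for Student's statistic. \emph{Theory Probab. Appl.} 47, 415--428.

\bibitem[Chistyakov and G\"otze(2004)]{CG04}
Chistyakov, G.~P. and G\"otze, F. (2004). On bounds for moderate deviations for Student's statistic. \emph{Theory Probab. Appl.} 48, 528--535.

\bibitem[Egorov(1996)]{Egorov}
Egorov, V.~A. (1996). On the asymptotic behavior of self-normalized sums of random variables. \emph{Theory Probab. Appl.} 41, 542--548.

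\bibitem[Gao et~al.(2022)]{GSS}
Gao, L., Shao, Q.-M. and Shi, J. (2022). Refined Cram\'er-type moderate deviation theorems for general self-normalized sums with applications to dependent random variables and winsorized mean. \emph{Ann. Statist.} 50, 673--697.

\bibitem[Gin\'e et~al.(1997)]{GGM}
Gin\'e, E., G\"otze, F. and Mason, D.~M. (1997). When is the Student $t$-statistic asymptotically standard normal? \emph{Ann. Probab.} 25, 1514--1531.

\bibitem[Griffin and Kuelbs(1989)]{GK}
Griffin, P.~S. and Kuelbs, J.~D. (1989). Self-normalized laws of the iterated logarithm. \emph{Ann. Probab.} 17, 1571--1601.

\bibitem[Hall and Wang(2004)]{HW}
Hall, P. and Wang, Q. (2004). Exact convergence rate and leading term in central limit theorem for Student's $t$ statistic. \emph{Ann. Probab.} 32, 1419--1437.

\bibitem[Jing et~al.(2003)]{JSW}
Jing, B.-Y., Shao, Q.-M. and Wang, Q. (2003). Self-normalized Cram\'er-type large deviations for independent random variables. \emph{Ann. Probab.} 31, 2167--2215.

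\bibitem[Li et~al.(2026)]{Li}
Li, X., Liu, S.-H., Shao, Q.-M., Shi, H. and Xu, J.-Y. (2026). Necessary and sufficient conditions for the self-normalized central limit theorem for independent triangular arrays. arXiv:2611.08137.

\bibitem[Shao(1997)]{Shao97}
Shao, Q.-M. (1997). Self-normalized large deviations. \emph{Ann. Probab.} 25, 285--328.

\bibitem[Shao(1999)]{Shao99}
Shao, Q.-M. (1999). A Cram\'er type large deviation result for Student's $t$-statistic. \emph{J. Theoret. Probab.} 12, 385--398.

\bibitem[Shao(2018)]{Shao18}
Shao, Q.-M. (2018). On necessary and sufficient conditions for the self-normalized central limit theorem. \emph{Sci. China Math.} 61, 1741--1748.

\bibitem[Wang(2011)]{Wang}
Wang, Q. (2011). Refined self-normalized large deviations for independent random variables. \emph{J. Theoret. Probab.} 24, 307--329.

\end{thebibliography}
\end{document}
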